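\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\wm}{\mathrm{wm}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\ocl}{ocl}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HS}{HS}

\title[The Decomposition Theorem without Spectral Theory]{The Decomposition Theorem for Group Representations on Kaplansky--Hilbert Modules without Spectral Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
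\subjclass[2020]{Primary 37A15, 43A65; Secondary 46L08.}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Edeko, Haase and Kreidler which splits a covariant unitary group representation on a Kaplansky--Hilbert module into a discrete spectrum part and a weakly mixing part.

The invariant submodules of finite rank are obtained from the nearest point in a single convex set. Neither a spectral theorem, nor a functional calculus for operators, nor a bundle representation is needed.
\end{abstract}

\maketitle

\section*{Introduction}

The structure theorem of Furstenberg \cite{Fur} and Zimmer \cite{Zim} depends on turning invariant elements of a relative product into invariant modules of finite rank. Edeko, Haase and Kreidler \cite{EHK} isolated this step as a theorem about group representations on Kaplansky--Hilbert modules. In short form it reads as follows; the full statement is Theorem~\ref{main}.

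\begin{theoremA}
Let a group act by automorphisms $S$ on a Stone algebra $\A$, and let $T$ be an $S$-covariant unitary representation on a Kaplansky--Hilbert module $E$ over $\A$. Then $\fix(T\otimes\ol T)$ is the order-closed $\fix(S)$-module generated by the tensors $\sum_{j=1}^n e_j\otimes\ol{e_j}$, where $e_1,\dots,e_n$ is a homogeneous suborthonormal system with invariant span. Moreover, these systems generate a submodule whose orthogonal complement is $\{x\in E\mid x\otimes\ol x\perp\fix(T\otimes\ol T)\}$.
\end{theoremA}

The original proof expands a fixed tensor by means of a spectral theorem for Hilbert--Schmidt homomorphisms. The purpose of this note is to replace that theorem, and the theory behind it, by the parallelogram law.

The idea is already visible for a Hilbert space. It suffices to show that an intertwining Hilbert--Schmidt operator $u$ vanishes if it is orthogonal to all intertwining projections of finite rank. Among the Hilbert--Schmidt operators $c$ with $\re c\le \mathrm I$, let $a$ be the one nearest to $u$. It is unique, hence intertwining. So the \emph{contact space}
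\[ M=\ker(\mathrm I-\re a) \]
is invariant, and it is finite-dimensional because $a$ is Hilbert--Schmidt. Minimality of the distance yields two facts:
\[ \re(u|P_M)\ge\dim M \qquad\text{and}\qquad \ran(u-a)\subseteq M. \]
The first forces $M=\{0\}$, and then the second gives $u=a$, so $\re u\le\mathrm I$. As this applies to every scalar multiple of $u$, we get $u=0$.

\subsection*{Key Concepts}
This argument mentions no eigenvalue, and it carries over to modules with almost no change. Two tools are needed. One is a \emph{minimum principle} (Lemma~\ref{min}), which also supplies orthogonal projections and the Riesz representation. The other is a maximality argument (Lemma~\ref{frame}), which extracts \emph{one} invariant homogeneous system from an invariant module of bounded rank. One system is enough, since we argue by orthogonality and never expand anything.

\subsection*{Related Approaches}
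The proof in \cite[Thm.~6.9]{EHK} represents $E$ by a Hilbert bundle, compares order-convergence with convergence on residual sets, and runs a spectral algorithm in the fibers with the help of a mean ergodic theorem. It then passes to an equivariant spectral theorem and splits the resulting modules according to their dimension function. None of these steps occurs below. The spectral theorem can alternatively be taken from the theory of cyclically compact operators \cite{Gon16}.

For extensions of measure-preserving systems, Jamneshan \cite{Jam} avoids a relative spectral theorem by combining the Borel functional calculus with conditional analysis. Jamneshan and Spaas \cite{JS} use spectral subspaces for tracial von Neumann algebras; see also \cite[Chap.~3]{KL} for a treatment with Hilbert modules. These arguments take place in the presence of a measure or trace, which a general Stone algebra does not provide. The present proof uses neither an ambient Hilbert space nor a functional calculus for operators. Its ingredients have classical precedents, which are credited in the notes to each part.

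\subsection*{Notation and Terminology}
We follow the terminology of \cite{EHK} and recall the definitions. Beyond these and their immediate consequences, everything is proved here. Throughout, $G$ is an arbitrary group.

\part{Kaplansky--Hilbert Modules}

\section{Basic Notions}\label{s.basic}

\subsection{Stone Algebras and Order-Convergence}
A \textbf{Stone algebra} is an algebra $\A=\mathrm C(\Omega)$, where $\Omega$ is a compact Hausdorff space in which open sets have open closures. Equivalently, nonempty bounded sets of real elements of $\A$ have suprema.

A \textbf{pre-Hilbert module} is a unital $\A$-module $E$ with a positive definite Hermitian form $(\cdot|\cdot)\colon E\times E\to\A$ that is $\A$-linear in the first variable. Put $|x|=(x|x)^{1/2}$ and $\|x\|=\||x|\|_\infty$. Evaluation at points of $\Omega$ gives $|(x|y)|\le|x||y|$.

A net $(x_\alpha)$ \textbf{order-converges} to $x$ if there is a net $(f_i)$ in $\A_+$, decreasing with infimum $0$, such that for each $i$ one has $|x_\alpha-x|\le f_i$ eventually. It is \textbf{order-Cauchy} if $x_\alpha-x_\beta$ order-converges to $0$. If all order-Cauchy nets order-converge, $E$ is a \textbf{Kaplansky--Hilbert module} (KH-module). A \textbf{KH-submodule} is an order-closed submodule, and $\ocl M$ is the smallest order-closed set containing $M$.

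The module operations and the inner product are order-continuous, and inequalities pass to order-limits. A bounded $\A$-linear map $A$ satisfies $|Ax|\le\|A\||x|$ (apply it to $x/(|x|+\varepsilon)$), so it is order-continuous too. An order-continuous map $\Phi$ sends $\ocl M$ into $\ocl\Phi(M)$. In particular, the order-closure of a module over a subalgebra of $\A$ is again such a module.

\subsection{Suborthonormal Sets and Frames}
Let $E$ be a KH-module. An element $e$ is \textbf{normalized} if $|e|$ is idempotent; then $|e|e=e$. Nonzero elements can be normalized locally:
\begin{equation}\label{normalize}
\text{if $x\ne0$, then $fx$ is nonzero and normalized for some $f\in\A$.}
\end{equation}
Indeed, take $f=1/|x|$ on the closure of $[\,|x|>\|x\|/2\,]$ and $f=0$ elsewhere.

A set $\calB$ of pairwise orthogonal normalized elements is \textbf{suborthonormal}. If $\calB$ is finite, put $P_\calB x=\sum_{e\in\calB}(x|e)e$. Then $x-P_\calB x\perp\calB$, which gives Bessel's inequality $\sum_{e\in\calB}|(x|e)|^2\le|x|^2$. It also shows that $\spann_\A\calB=\fix(P_\calB)$ is order-closed, and that it is the only KH-submodule $M\supseteq\calB$ with $M\cap\calB^\perp=\{0\}$. One calls $\calB$ a \textbf{suborthonormal basis} of this module, and \textbf{homogeneous} if $|e|$ is the same for all $e\in\calB$.

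For brevity, an \textbf{$n$-frame} with \textbf{support} $p$ is a set $\{e_1,\dots,e_n\}$, $n\ge1$, such that
\[ (e_j|e_k)=\delta_{jk}\,p\qquad\text{for an idempotent } p\ne0. \]
The nonzero \textbf{homogeneous KH-submodules of finite rank} are thus the spans of frames.

We shall twice sum an orthogonal family $(x_i)_{i\in I}$ for which the supremum $\sigma$ of the finite sums of the $|x_i|^2$ exists. Its finite partial sums $s_F$ order-converge, because
\begin{equation}\label{sums}
|s_{F'}-s_{F''}|^2\le\sigma-\sum_{i\in F}|x_i|^2\qquad(F',F''\supseteq F).
\end{equation}

\section{The Minimum Principle}

\begin{lemma}\label{min}
Let $H$ be a KH-module, let $\phi\colon H\to\A$ be bounded and $\A$-linear, and put $J(c)=|c|^2-2\re\phi(c)$. Let $C\subseteq H$ be nonempty, convex and order-closed, and suppose that for all $c,c'\in C$
\begin{equation}\label{mix}
pc+(\one-p)c'\in C,\quad\text{where $p$ is the indicator of the closure of $[\,J(c)<J(c')\,]$.}
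\end{equation}
Then there is a unique $a\in C$ with $J(a)\le J(c)$ for all $c\in C$, and
\[ \re\phi(c-a)\le\re(c-a|a)\qquad(c\in C). \]
\end{lemma}

\begin{proof}
Since $J\ge-\|\phi\|^2$, the infimum $m=\inf J(C)$ exists. By the parallelogram law and convexity,
\[ |c-c'|^2=2J(c)+2J(c')-4J\bigl(\tfrac{c+c'}2\bigr)\le2(J(c)-m)+2(J(c')-m). \]
This gives uniqueness. At the element in \eqref{mix}, $J$ takes the value $J(c)\wedge J(c')$. So $C$ is directed by decreasing values of $J$, and by the estimate the net $(c)_{c\in C}$ is order-Cauchy. Its limit $a\in C$ satisfies $J(a)=m$. Finally, divide $J(a+s(c-a))-J(a)\ge0$ by $s\in(0,1]$ and let $s\to0$.
\end{proof}

For $u\in H$ and $\phi=(\cdot|u)$ we have $J(c)=|u-c|^2-|u|^2$. In this case $a$ is the \textbf{nearest point} to $u$ in $C$, and
\begin{equation}\label{vi}
\re(u-a|c-a)\le0\qquad(c\in C).
\end{equation}
If $C$ is a complex linear subspace, \eqref{vi} says that $u-a\perp C$.

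\begin{corollary}\label{riesz}
Let $H$ be a KH-module.
\begin{enumerate}
\item[(i)] $H=M\oplus M^\perp$ for every KH-submodule $M$.
\item[(ii)] Every bounded $\A$-linear map $\phi\colon H\to\A$ equals $(\cdot|w)$ for a unique $w\in H$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) take nearest points in $C=M$. For (ii) take $C=H$ and $w=a$, and use the inequality of Lemma~\ref{min} with $c-a=\pm x,\pm\mathrm ix$.
\end{proof}

\section{Tensors and Homomorphisms}

The \textbf{tensor product} $K=E\otimes E^*$ is the order-completion of the algebraic tensor product over $\A$. Thus $K$ is a KH-module in which the tensors $x\otimes\ol y$, $\A$-linear in $x$ and conjugate-linear in $y$, span an order-dense submodule, and
\[ (x\otimes\ol y\,|\,z\otimes\ol w)=(x|z)(w|y). \]
Let $\End(E)$ be the space of bounded $\A$-linear maps on $E$. Such a map $A$ is \textbf{Hilbert--Schmidt}, $A\in\HS(E)$, if the sums $\sum_{e\in\calB}|Ae|^2$ over finite suborthonormal sets $\calB$ are bounded above.

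By Corollary~\ref{riesz}(ii), each $v\in K$ determines an $\A$-linear map $A_v$ on $E$ through
\[ (A_vx|z)=(v|z\otimes\ol x)\qquad(x,z\in E). \]
Taking $z=A_vx$ gives $|A_vx|\le|v||x|$, so $A_v\in\End(E)$. By order-density, $A_v=0$ only if $v=0$.

For a finite suborthonormal set $\calB$ put $u_\calB=\sum_{e\in\calB}e\otimes\ol e$. Then $A_{u_\calB}=P_\calB$, and $P_\calB\in\HS(E)$ by Bessel's inequality. If $\calB$ is an $n$-frame with support $p$, then $|u_\calB|^2=np$.

\begin{lemma}\label{hs}
Every $A\in\HS(E)$ equals $A_v$ for some $v\in K$.
\end{lemma}

\begin{proof}
Let $\calB$ be a maximal suborthonormal set, so that $\calB^\perp=\{0\}$ by \eqref{normalize}. The orthogonal sum $v=\sum_{e\in\calB}Ae\otimes\ol e$ exists by \eqref{sums}, and $A_ve=|e|^2Ae=Ae$ for $e\in\calB$. Hence $\ker(A-A_v)$ is a KH-submodule containing $\calB$. By Corollary~\ref{riesz}(i), it is all of $E$.
\end{proof}

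\section*{Notes and Comments}

Corollary~\ref{riesz} is due to Kaplansky \cite{Kap}. Lemma~\ref{min} is the module form of the classical minimum principle for quadratic functionals on convex sets. The device of directing a set by means of idempotents is taken from \cite[Sec.~1.3]{EHK}, where it serves to describe order-closures. Lemma~\ref{hs} is a small part of the known isomorphism $K\cong\HS(E)$, see \cite[Sec.~2]{EHK}. We need no inner product on $\HS(E)$.

\part{Covariant Unitary Group Representations}

\section{KH-Dynamical Systems}

A \textbf{KH-dynamical system} $(\A,S;E,T)$ consists of a representation $S$ of $G$ by $*$-automorphisms of a Stone algebra $\A$ and a representation $T$ of $G$ by linear bijections of a KH-module $E$ over $\A$, such that
\[ T_t(fx)=S_tf\cdot T_tx,\qquad(T_tx|T_ty)=S_t(x|y)\qquad(t\in G,\ f\in\A,\ x,y\in E). \]
We fix such a system. It induces a system $R=T\otimes\ol T$ on $K$ with $R_t(x\otimes\ol y)=T_tx\otimes\ol{T_ty}$. The sets of elements fixed by the whole group are denoted by $\fix(S)$ and $\fix(R)$, and $\HS_T(E)$ is the set of Hilbert--Schmidt homomorphisms that commute with all $T_t$.

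Each $S_t$ is induced by a homeomorphism of $\Omega$ and preserves suprema, so $T_t$ and $R_t$ are order-continuous. Hence $\fix(R)$ is an order-closed $\fix(S)$-module. If $M\subseteq E$ is invariant, then so are $\ocl M$ and $M^\perp$. Consequently, a KH-submodule is invariant if and only if its orthogonal projection commutes with $T$.

The definition of $A_v$ gives $A_{R_tv}T_t=T_tA_v$. Therefore
\begin{equation}\label{intertwine}
v\in\fix(R)\quad\Longleftrightarrow\quad A_v\text{ commutes with }T.
\end{equation}
In particular, $u_\calB\in\fix(R)$ if and only if $\spann_\A\calB$ is invariant. A frame with this property is called an \textbf{invariant frame}. Put
\[ U=\{u_\calB\mid\calB\subseteq E\text{ finite, homogeneous, suborthonormal}\}\cap\fix(R). \]
The nonzero elements of $U$ are the tensors $u_\calB$ of the invariant frames.

\section{The Decomposition Theorem}

\subsection{Invariant Frames}
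The submodule in the next lemma need not be closed.

\begin{lemma}\label{frame}
Let $M\ne\{0\}$ be an invariant submodule of $E$ in which the length of frames is bounded. Then $\ocl M$ contains an invariant frame.
\end{lemma}

\begin{proof}
By \eqref{normalize}, $M$ contains a frame. Let $n$ be the largest length of a frame in $M$. Choose a maximal family of $n$-frames $\{e^i_1,\dots,e^i_n\}\subseteq M$ whose supports $p_i$ are pairwise disjoint. By \eqref{sums} the sums $e_j=\sum_ie^i_j$ exist. They form an $n$-frame $\calB$ with support $p=\sup_ip_i$, and $\calB\subseteq\ocl(pM)$.

Every $n$-frame in $M$ has support $\le p$, for otherwise its product with $\one-p$ could be added to the family. Applied to the frames $\{T_te^i_1,\dots,T_te^i_n\}$, this gives $S_tp\le p$ for all $t\in G$. Hence $pM$ is invariant.

Let $x\in M$ and $y=px-P_\calB x$. Then
\[ p_iy=p_ix-\sum_{j=1}^n(x|e^i_j)e^i_j \]
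lies in $M$ and is orthogonal to $e^i_1,\dots,e^i_n$. If $p_iy\ne0$, then by \eqref{normalize} some multiple $z$ of it has a nonzero idempotent modulus $q\le p_i$, and $\{qe^i_1,\dots,qe^i_n,z\}$ is an $(n+1)$-frame in $M$. This is impossible. So $p_iy=0$ for all $i$, and $y=py=0$.

Thus $pM\subseteq\spann_\A\calB\subseteq\ocl(pM)$. As the span is order-closed, it equals $\ocl(pM)$ and is invariant.
\end{proof}

\subsection{The Nearest Point Argument}

\begin{lemma}[Key Lemma]\label{key}
If $u\in\fix(R)$ and $u\perp U$, then $u=0$.
\end{lemma}

\begin{proof}
The set
\[ C=\{c\in K\mid\re(c|z\otimes\ol z)\le|z|^2\text{ for all }z\in E\} \]
contains $0$, is convex, order-closed and $R$-invariant, and satisfies \eqref{mix} for every idempotent $p$. Let $a$ be the nearest point to $u$ in $C$, and put $b=u-a$. For $c\in C$ and $t\in G$,
\[ |u-R_ta|=S_t|u-a|\le S_t|u-R_{t^{-1}}c|=|u-c|, \]
so $a\in\fix(R)$ by uniqueness. Consider the bounded Hermitian form
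\[ h(x,z)=(x|z)-\tfrac12\bigl((A_ax|z)+(x|A_az)\bigr). \]
It satisfies $h(z,z)=|z|^2-\re(a|z\otimes\ol z)\ge0$ and, by \eqref{intertwine}, $h(T_tx,T_tz)=S_th(x,z)$. The null space of such a positive form,
\[ M=\{z\in E\mid h(z,z)=0\}, \]
is an invariant KH-submodule.

\smallskip\noindent
\emph{Step 1: $M=\{0\}$.} If $\calB\subseteq M$ is an $n$-frame with support $p$, then
\[ np=\re(a|u_\calB)\le|a||u_\calB|=\sqrt n\,|a|\,p, \]
so $n\le\|a\|^2$. If $M\ne\{0\}$, Lemma~\ref{frame} therefore provides an invariant frame $\calB\subseteq M$. Since $(u_\calB|z\otimes\ol z)\ge0$ for all $z$, we have $a-u_\calB\in C$, and \eqref{vi} yields $\re(b|u_\calB)\ge0$. Hence $\re(u|u_\calB)\ge\re(a|u_\calB)=np$, which contradicts $u\perp U$.

\smallskip\noindent
\emph{Step 2: $\ran A_b\subseteq M$.} Let $y\in E$ and $x=A_by$. By Corollary~\ref{riesz}(ii) there is $w\in E$ with $h(\cdot,x)=(\cdot|w)$. For $s>0$ put
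\[ c_s=a+2s\,w\otimes\ol y-s^2h(x,x)\,y\otimes\ol y. \]
Then $c_s\in C$, because for every $z\in E$
\begin{align*}
|z|^2-\re(c_s|z\otimes\ol z)
&=h(z,z)-2s\re\bigl((z|y)\,h(x,z)\bigr)+s^2|(z|y)|^2h(x,x)\\
&=h\bigl(z-s(z|y)x,\;z-s(z|y)x\bigr)\ge0.
\end{align*}
Now $(b|w\otimes\ol y)=(x|w)=h(x,x)$, so \eqref{vi} with $c=c_s$ reads
\[ 2s\,h(x,x)\le s^2h(x,x)\re(b|y\otimes\ol y). \]
Dividing by $s$ and letting $s\to0$, we obtain $h(x,x)=0$.

\smallskip\noindent
\emph{Step 3.} By Steps 1 and 2, $A_b=0$. So $b=0$, that is, $u\in C$. For every $\zeta\in\C$ the tensor $\zeta u$ also satisfies the hypotheses, whence $\re\bigl(\zeta(A_uz|z)\bigr)\le|z|^2$ for all $\zeta$ and $z$. This forces $(A_uz|z)=0$ for all $z$. By polarization $A_u=0$, and so $u=0$.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}[Decomposition Theorem {\cite[Thm.~6.9]{EHK}}]\label{main}
For every KH-dynamical system $(\A,S;E,T)$,
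\[ \fix(T\otimes\ol T)=\ocl\spann_{\fix(S)}U. \]
Moreover, $E$ is the orthogonal sum of the invariant KH-submodules
\begin{align}
E_\ds&=\ocl\sum\{M\mid M\text{ invariant homogeneous KH-submodule of finite rank}\}\label{d1}\\
&=\ocl\bigcup\{N\mid N\text{ invariant finitely generated submodule}\}\label{d2}\\
&=\ocl\sum\{\ran A\mid A\in\HS_T(E)\}\label{d3}
\end{align}
and $E_\wm=\{x\in E\mid x\otimes\ol x\perp\fix(T\otimes\ol T)\}$.
\end{theorem}

\begin{proof}
The set $V=\ocl\spann_{\fix(S)}U$ is a $\fix(S)$-submodule of $\fix(R)$. Let $u\in\fix(R)$. For $c,c'\in V$ the functions $|u-c|$ and $|u-c'|$ lie in $\fix(S)$, and hence so does the idempotent in \eqref{mix}. So there is a nearest point $a$ to $u$ in $V$, and $u-a\perp V$. By the Key Lemma, $u=a\in V$. This proves the first assertion. In particular,
\begin{equation}\label{perp}
U^\perp=\fix(R)^\perp\quad\text{in }K.
\end{equation}

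Define $E_\ds$ by \eqref{d1}. It is the KH-submodule generated by the invariant frames. It is invariant, and $E=E_\ds\oplus E_\ds^\perp$ by Corollary~\ref{riesz}(i). The identity
\[ (x\otimes\ol x|u_\calB)=\sum_{e\in\calB}|(x|e)|^2 \]
shows that $x\perp E_\ds$ if and only if $x\otimes\ol x\perp U$. By \eqref{perp}, $E_\ds^\perp=E_\wm$.

The set in \eqref{d2} contains $E_\ds$, since finite sums of spans of invariant frames are invariant and finitely generated. Conversely, let $N$ be an invariant finitely generated submodule, and let $Q$ be the orthogonal projection onto $E_\wm$. Then $QN$ is invariant and has finitely many generators $x_1,\dots,x_m$. If the elements $e_j=\sum_kf_{jk}x_k$ form an $n$-frame with support $p$, and $p(\omega)=1$, then
\[ \delta_{jl}=\sum_{k=1}^mf_{jk}(\omega)\,(x_k|e_l)(\omega)\qquad(1\le j,l\le n), \]
so $n\le m$. Since $\ocl(QN)\subseteq E_\ds^\perp$ contains no invariant frame, Lemma~\ref{frame} gives $QN=\{0\}$. Thus $N\subseteq E_\ds$.

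The set in \eqref{d3} contains $E_\ds$, since $P_\calB\in\HS_T(E)$ for every invariant frame $\calB$. Conversely, let $A\in\HS_T(E)$. By Lemma~\ref{hs} and \eqref{intertwine}, $A=A_v$ with $v\in\fix(R)$. Let $x\in E$ and $z\perp E_\ds$. Then $(u_\calB|z\otimes\ol x)=(P_\calB x|z)=0$ for every invariant frame $\calB$, so \eqref{perp} gives $(Ax|z)=(v|z\otimes\ol x)=0$. Hence $\ran A\subseteq E_\ds^{\perp\perp}=E_\ds$.
\end{proof}

\section*{Notes and Comments}

Theorem~\ref{main} is due to Edeko, Haase and Kreidler; only the proof is claimed here. By \eqref{intertwine}, its first assertion remains true if $U$ is enlarged to all $u_\calB$ with $\calB$ finite, suborthonormal and of invariant span, which is the form of \cite[Thm.~A]{EHK}. The passage to the Furstenberg--Zimmer theorem is carried out in \cite[Part~III]{EHK} and is not repeated.

The observation that a unique nearest point in an invariant convex set is fixed goes back to Alaoglu and Birkhoff \cite{AB}. The gluing of frames over disjoint idempotents in Lemma~\ref{frame} is Kaplansky's technique \cite{Kap}.

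For $\A=\C$, the tensor $b$ in the Key Lemma is the positive part of $\re u-\mathrm I$. That positive parts solve a nearest point problem is well known; see Higham \cite{Hig} for matrices and Moreau \cite{Mor} for the underlying decomposition along polar cones. Step~2 is the complementary slackness condition of this problem. Likewise, cutting the spectrum at a positive level and bounding the rank by the Hilbert--Schmidt norm is the classical route to invariant subspaces, used in the relative setting in \cite{Jam,JS}. The Key Lemma takes the nearest point as the \emph{definition} of the cut. Existence and invariance then come from the lemma that is needed for orthogonal complements anyway, and no operator theory on $E$ has to be developed.

\end{document}
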